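\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Fundamental units of the Balady--Washington quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that $-1$ and the roots of the cyclic quartic polynomials of Balady and Washington generate
the full unit group for all but finitely many values of the parameter, with no squarefreeness assumption.
Under their squarefreeness assumption there are no exceptions, so the index 5 that they left open never occurs.\end{abstract}
\maketitle

Our main result concerns a family of cyclic quartic fields introduced by Balady and Washington \cite{BW}.

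\begin{theorem}\label{main} Let $s$ range over the nonzero integers for which $3s^2-4s+4$ is a square.
Write $K_s$ for the splitting field of
$$
F_s(t)= t^4 + (4s^3 - 4s^2 + 8s - 4)t^3 + (-6s^2 - 6)t^2 + 4t + 1,
$$
$E_s$ for the unit group of its ring of integers, and $U_s$ for the subgroup generated by $-1$ and the roots of $F_s(t)$.
\begin{enumerate}
\item[(a)] $U_s=E_s$ for all but finitely many $s$.
\item[(b)] $U_s=E_s$ whenever $s^2+2$ is squarefree, and more generally whenever no square larger than $|s|^{4/5}$ divides $s^2+2$.
\item[(c)] There is an effectively computable $c>0$ such that $U_s=E_s$ whenever no fourth power larger than $c|s|^{4/5}$ divides $s^2+2$.
\end{enumerate}
\end{theorem}

For a suitable order in place of the ring of integers, the result has neither hypotheses nor exceptions.

\begin{theorem}\label{order} For every $s$ as in Theorem \ref{main}, $U_s$ is the full unit group of the order $\mathcal O_s\subset K_s$
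of discriminant $2^8(s^2+2)^3$ defined in Section \ref{secorder}.
\end{theorem}

The main theorem of \cite{BW} says that $[E_s:U_s]$ is 1 or 5 when $s^2+2$ is squarefree, and it is left open there whether 5 occurs.
Part (b) settles this. The admissible values of $s$ come from a Pell equation and, as noted in \cite{BW}, it is unknown whether
infinitely many of them make $s^2+2$ squarefree. Part (a) avoids that question and gives fundamental units for infinitely many of the fields.
Some exception must be allowed, since $[E_4:U_4]=40$ by \cite{BW}. We expect $s=4$ to be the only one, but we do not prove this.
The proof of (a) uses Siegel's theorem and gives no bound for the exceptions. Part (c) bounds those for which $s^2+2$ is free of fourth powers.

The study of units of cyclic quartic fields as $\mathbb Z[i]$-modules goes back to Hasse \cite{Hasse}; see also \cite{Gras}.
We take this framework, and the norm argument that excludes even index, from \cite{BW}. Their comparison of regulator and discriminant is replaced here by a
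congruence for the trace of a relative unit. For (a), we bound an exponent by linear forms in logarithms and then treat one curve at a time,
as is done for perfect powers in recurrence sequences \cite{ShSt}. Kimura and Umemoto \cite{KU} recently used this strategy for a family of complex cubic fields,
where the unit rank is 1. In our case the rank is 3, and the Pell equation is what lets us work with a single unknown logarithm.
Results on unit groups of orders, in the spirit of Theorem \ref{order}, are surveyed in \cite{Lou}.

\section{The order}\label{secorder}

Throughout, $s\ne0$ and $3s^2-4s+4=v^2$, where the integer $v$ has the sign of $s$. We usually write $K,E,U$ for $K_s,E_s,U_s$.
An odd $s$ would give $v^2\equiv 3\pmod 4$, and $s\equiv 2\pmod 4$ would give $v^2\equiv 8\pmod{16}$. Therefore $4\mid s$, and in particular $|s|\ge4$. Put
$$
B=\frac{s+2}{2},\qquad C=\frac v2,\qquad d=s^2+2=B^2+C^2 .
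$$
Then $B$ and $C$ are odd integers and $d\equiv 2\pmod 4$. Write $d=d_0y^2$ with $d_0$ squarefree. The ring of integers
of $k=\mathbb Q(\sqrt d)$ is $\mathbb Z[\sqrt{d_0}]$.

Let $\delta$ be the square root of $d$ with the sign of $s$, and let
$$
\omega=\sqrt{d+C\delta},\qquad \omega'=B\delta/\omega .
$$
We have $\Norm_{k/\mathbb Q}(\omega^2)=dB^2$, which is not a square, so $\omega\notin k$. Moreover,
\begin{equation}\label{table}
\begin{gathered}
\omega^2=d+C\delta,\qquad \omega'^2=d-C\delta,\qquad \omega\omega'=B\delta,\\
\delta\omega=C\omega+B\omega',\qquad \delta\omega'=B\omega-C\omega'.
\end{gathered}
\end{equation}
Thus $k(\omega)$ is a real cyclic quartic field, with Galois group generated by
$$
\sigma:\quad \delta\mapsto-\delta,\quad \omega\mapsto\omega',\quad \omega'\mapsto-\omega,
$$
and
$$
\mathcal O_s=\mathbb Z+\mathbb Z\delta+\mathbb Z\omega+\mathbb Z\omega'
$$
is an order that is stable under $\sigma$. Its trace form is diagonal with entries $4,4d,4d,4d$, so its discriminant is $2^8d^3$.
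(For squarefree $d$, this basis is the integral basis of Hudson and Williams \cite{HW}.) The order contains
$$
\epsilon=s^2+1+s\delta=\tfrac12(s+\delta)^2>1,
$$
which is a unit with $\sigma\epsilon=\epsilon^{-1}$.

\begin{lemma}\label{roots} The roots of $F_s(t)$ are $r_1=\epsilon(1-\delta+\omega-\omega')$ and $r_{j+1}=\sigma^jr_1$ for $j=1,2,3$. They satisfy
\begin{equation}\label{sumprod}
\begin{aligned}
r_1+r_3&=2\epsilon(1-\delta),&\qquad r_1r_3&=-\epsilon,\\
r_2+r_4&=2\epsilon^{-1}(1+\delta),&\qquad r_2r_4&=-\epsilon^{-1}.
\end{aligned}
\end{equation}
Consequently, $K=k(\omega)$ and $\epsilon\in U\subseteq\mathcal O_s^\times$.
\end{lemma}
\begin{proof} By (\ref{table}),
$$
(1-\delta)^2-(\omega-\omega')^2=1-d+(2B-2)\delta=-\epsilon^{-1}.
$$
This gives the first line of (\ref{sumprod}), and applying $\sigma$ gives the second. Since $\epsilon+\epsilon^{-1}=2s^2+2$ and
$\epsilon-\epsilon^{-1}=2s\delta$, the coefficients of $t^3,t^2,t,1$ in $\prod(t-r_j)$ are
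$$
4sd-4(s^2+1),\qquad 4(1-d)-(2s^2+2),\qquad 4,\qquad 1.
$$
These are the coefficients of $F_s$. Finally, $\omega\ne\omega'$, so $\sigma^2r_1\ne r_1$ and $r_1$ generates $k(\omega)$.
\end{proof}

\section{The size of the roots}

All implied constants in this paper are absolute and effectively computable.

Let $\alpha=2+\sqrt3$. The number
$$
w=\tfrac12\left(3s-2+v\sqrt3\right)\in\mathbb Z[\sqrt3]
$$
has norm $-2$. Therefore $w=\pm(1+\sqrt3)\alpha^n$ for some integer $n$, and
\begin{equation}\label{param}
s=\frac{w+2-2/w}{3},\qquad v=\frac{w+2/w}{\sqrt3}.
\end{equation}
Our choice of the sign of $v$ gives $w=3s+O(1)$ and $0<n\ll\log|s|$.

By (\ref{sumprod}), there are real numbers $\rho,\rho'>1$ with
\begin{equation}\label{rho}
\{|r_1|,|r_3|\}=\{\epsilon^{1/2}\rho^{\pm1}\},\qquad \{|r_2|,|r_4|\}=\{\epsilon^{-1/2}\rho'^{\,\pm1}\}.
\end{equation}

\begin{lemma}\label{size} We have $1<\rho'<3<\rho<4s^2$. Also,
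\begin{align*}
\log\epsilon&=\log(4/9)+(2n+1)\log\alpha+O(1/|s|),\\
2\log\rho&=\log(32/81)+(4n+2)\log\alpha+O(1/|s|),\\
2\log\rho'&=\log\alpha+O(1/|s|).
\end{align*}
\end{lemma}
\begin{proof} The roots $r_1,r_3$ have opposite signs, as do $r_2,r_4$. Hence (\ref{sumprod}) yields
$$
\rho-\frac1\rho=\sqrt2\,|s+\delta|\,|\delta-1|,\qquad \rho'-\frac1{\rho'}=\frac{2\sqrt2\,|\delta+1|}{|s+\delta|}.
$$
From $|s|\ge4$ we get $2|s|<|s+\delta|<\frac{33}{16}|s|$ and $3<|\delta\pm1|<\frac{21}{16}|s|$. So $3<\rho-1/\rho<3.83s^2$ and
$\rho'-1/\rho'<2$, and the inequalities follow.

Up to factors $1+O(1/|s|)$, the numbers $\epsilon$, $\rho$, $\rho'-1/\rho'$ are $2s^2$, $2\sqrt2\,s^2$, $\sqrt2$, and $s^2$ is $w^2/9=\frac29\alpha^{2n+1}$.
Since $\alpha^{1/2}-\alpha^{-1/2}=\sqrt2$, we obtain the three estimates.
\end{proof}

\section{Powers}\label{secpowers}

The group $U$ can be too small in two ways: $\epsilon$ can be a power, or the relative unit
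$$
\phi=r_1r_2
$$
can be a power with exponent in $\mathbb Z[i]$. We begin with $\epsilon$. For odd $j$, let $Q_j\in\mathbb Z[t]$ be the Chebyshev-type polynomial defined by
\begin{equation}\label{cheb}
Q_j\left(\frac{\beta-\beta^{-1}}{\sqrt2}\right)=\frac{\beta^j-\beta^{-j}}{\sqrt2}.
\end{equation}
Thus $Q_1=t$, $Q_3=2t^3+3t$, and $Q_{j+2}=2(t^2+1)Q_j-Q_{j-2}$.

\begin{lemma}\label{quad} The fundamental unit of $\mathbb Z[\sqrt d]$ is $\epsilon$. Suppose that $\epsilon$ is a $p$th power in $k$, with $p$ prime.
If $p=2$, then $d_0=2$. If $p$ is odd, then $s=Q_p(t)$ for some $t\in\mathbb Z$. In both cases $d_0<|s|$.
\end{lemma}
\begin{proof} A unit of $\mathbb Z[\sqrt d]$ larger than 1 has the form $a+b\sqrt d$ with $a,b\ge1$ and $a^2\ge d-1$. It exceeds $2|s|$, so its square exceeds $\epsilon$.
This proves the first statement.

If $\epsilon=\frac12(s+\delta)^2$ is a square in $k$, so is 2, and $d_0=2<|s|$.
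Now let $\epsilon=\epsilon_1^p$ with $p$ odd. Then $\epsilon_1$ is a unit of norm 1, so $\kappa=(s+\delta)\epsilon_1^{-(p-1)/2}$ is an integer of $k$ of norm $-2$.
Write $\kappa=t+b\sqrt{d_0}$, so that $t^2+2=b^2d_0$, and put $\beta=\kappa/\sqrt2$. Then $\beta^2=\epsilon_1$ and $\beta^p=(s+\delta)/\sqrt2$. It follows that
$$
\beta-\beta^{-1}=\sqrt2\,t,\qquad \beta^p-\beta^{-p}=\sqrt2\,s.
$$
Hence $s=Q_p(t)$ and $t\ne0$. Finally, $d_0\le t^2+2<|Q_3(t)|\le|Q_p(t)|=|s|$.
\end{proof}

We treat $\mathcal O_s$ and the ring of integers $\mathcal O_K$ together. Let
$$
(\mathcal O,D)=(\mathcal O_s,d)\quad\text{or}\quad(\mathcal O_K,d_0),\qquad\text{and}\qquad R=\mathcal O\cap k=\mathbb Z[\sqrt D].
$$

\begin{lemma}\label{split} Every $\eta\in\mathcal O$ can be written $\eta=x+z$, where $x\in R$, $z\in k\omega$, and $z^2\in\sqrt D\,R$.
\end{lemma}
\begin{proof} For $\mathcal O_s$, this is immediate from (\ref{table}). For $\mathcal O_K$, let $x=(\eta+\sigma^2\eta)/2\in k$ and $z=(\eta-\sigma^2\eta)/2\in k\omega$.
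Both are integral away from 2.

Since $dB^2\equiv2\pmod4$, the element $\omega^2$ has valuation 1 at the prime of $k$ above 2. So 2 is totally ramified in $K$. At the prime of $K$ above 2,
the elements of $k^\times$ have even valuation and those of $k^\times\omega$ have odd valuation. Therefore $x$ and $z$ are integral at this prime, and $z$ lies in it.

At a prime of $K$ above an odd prime factor of $d_0$, the inertia group is nontrivial and so contains $\sigma^2$. Hence $2z$, and therefore $z$, lies in this prime.
We have shown that $z^2$ lies in every prime of $R$ dividing $d_0$. The product of these primes is $\sqrt{d_0}\,R$.
\end{proof}

\begin{lemma}\label{rel} Suppose that $\epsilon$ is the fundamental unit of $R$ and that $\mathcal O^\times\ne U$. Then there are a Gaussian prime $a+bi$,
of odd norm $N=a^2+b^2$, and a unit $\eta\in\mathcal O^\times$ with $\eta^{1+\sigma^2}=-\epsilon$, such that $\psi=\eta^{1+\sigma}$ satisfies
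\begin{equation}\label{psi}
\psi^{1+\sigma^2}=1,\qquad \psi^{a+b\sigma}=\phi,\qquad \psi^N=\phi^{a-b\sigma}.
\end{equation}
\end{lemma}
\begin{proof} The group $\mathcal O^\times/R^\times$ has rank 2 and is killed by $1+\sigma^2$, so it is a $\mathbb Z[i]$-module with $i$ acting as $\sigma$.
If a power of a unit $\eta\in\mathcal O^\times$ lies in $R$, then $\sigma^2\eta=\pm\eta$ because $K$ is real. The minus sign would give $\eta^2\in\sqrt D\,R$ by Lemma \ref{split},
which is impossible for a unit. So the module is torsion-free, and hence isomorphic to $\mathbb Z[i]$.

By hypothesis, $R^\times=\pm\epsilon^{\mathbb Z}\subset U$, and $U/R^\times$ is a proper submodule. It is generated by $r_1$. Therefore
\begin{equation}\label{r1}
r_1=\eta^{a+b\sigma}\mu
\end{equation}
for some Gaussian prime $a+bi$, some $\eta\in\mathcal O^\times$, and some $\mu\in R^\times$. Put $\nu=\eta^{1+\sigma^2}\in R^\times$.
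Since $\sigma$ acts on $R^\times$ by inversion, applying $1+\sigma^2$ to (\ref{r1}) gives $-\epsilon=\nu^{a-b}\mu^2$.
So $a-b$ is odd, $N$ is odd, and $\nu=-\epsilon\mu_1^2$ with $\mu_1\in R^\times$. After replacing $\eta$ by $\eta/\mu_1$ and adjusting $\mu$, we have $\nu=-\epsilon$.

Now $\psi^{1+\sigma^2}=\nu^{1+\sigma}=1$. Applying $1+\sigma$ to (\ref{r1}) gives the second equation in (\ref{psi}), and applying $a-b\sigma$ to that gives the third.
\end{proof}

\begin{lemma}\label{psisize} In the situation of Lemma \ref{rel}, each conjugate $\psi^*$ of $\psi$ satisfies
\begin{equation}\label{logpsi}
N\log|\psi^*|=m\log\rho+m'\log\rho'
\end{equation}
for some odd integers $m,m'$ with $m^2+m'^2=2N$. Moreover, $|\psi^*|<3|s|^{6/5}$.
\end{lemma}
\begin{proof} We have $\psi^N=r_1^a\,r_2^{a-b}\,r_3^{-b}$. By (\ref{rho}), this has absolute value $\rho^{\pm(a+b)}\rho'^{\,\pm(a-b)}$.
The same holds for the conjugates, except that $\rho$ and $\rho'$ may be interchanged. This proves (\ref{logpsi}).

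We claim that $|m|\le\frac35N$ and $|m|+|m'|\le\frac45N$. If $N=5$, then $\{|m|,|m'|\}=\{1,3\}$. Otherwise $N\ge9$, and the claim follows from
$|m|\le\sqrt{2N}$ and $|m|+|m'|\le2\sqrt N$. Since $\rho>\rho'>1$, we obtain
$$
\log|\psi^*|\le\frac{|m|}{N}\log\frac{\rho}{\rho'}+\frac{|m|+|m'|}{N}\log\rho'\le\frac15\log(\rho^3\rho').
$$
By Lemma \ref{size}, $\rho^3\rho'<192s^6<3^5s^6$.
\end{proof}

\section{Fundamental units}

The next proposition is the step that removes the index 5.

\begin{proposition}\label{trace} In the situation of Lemma \ref{rel}, $\tau=\frac14\Tr_{K/\mathbb Q}(\psi)$ is an integer with
$$
\tau\equiv1\pmod D,\qquad 0<|\tau-1|<|s|^{6/5}.
$$
In particular, $D<|s|^{6/5}$.
\end{proposition}
\begin{proof} Write $\eta=x+z$ as in Lemma \ref{split}, so that $x^2-z^2=-\epsilon$. Then
\begin{equation}\label{tr}
4\tau=(\eta+\sigma^2\eta)(\sigma\eta+\sigma^3\eta)=4x\,\sigma(x),
\end{equation}
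so $\tau=x\,\sigma(x)\in\mathbb Z$. Modulo $\sqrt D\,R$ we have $\sigma(x)\equiv x$, $z^2\equiv0$, and $\epsilon=d-1+s\delta\equiv-1$. Hence $\tau\equiv x^2\equiv1$.
Since $\sqrt D\,R\cap\mathbb Z=D\mathbb Z$, this proves the congruence.

The numbers $\eta$ and $\sigma^2\eta$ have opposite signs, and so do $\sigma\eta$ and $\sigma^3\eta$. By (\ref{tr}),
$$
4|\tau|<\max\left(|\eta|,|\sigma^2\eta|\right)\cdot\max\left(|\sigma\eta|,|\sigma^3\eta|\right).
$$
The right side is the absolute value of a conjugate of $\psi$. Lemma \ref{psisize} and $|s|\ge4$ give $|\tau-1|<\frac34|s|^{6/5}+1<|s|^{6/5}$.

Suppose finally that $\tau=1$, so $\sigma(x)=1/x$. Let
$$
g=\frac{x^2+\epsilon}{x(s+\delta)}\in k^\times.
$$
From $\epsilon(s-\delta)=-(s+\delta)$ we find that $\sigma g=-g$, so $g\in\mathbb Q\delta$. Therefore
$$
\Norm_{k/\mathbb Q}(z^2)=(x^2+\epsilon)(x^{-2}+\epsilon^{-1})=\frac{(x^2+\epsilon)^2}{x^2\epsilon}=2g^2
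$$
is $2d$ times a nonzero rational square. But $z\in k\omega$ and $\Norm_{k/\mathbb Q}(\omega^2)=dB^2$, so the same number is $d$ times a rational square.
This contradiction shows that $\tau\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}] By Lemma \ref{quad}, $\epsilon$ is the fundamental unit of $\mathcal O_s\cap k$. If $\mathcal O_s^\times\ne U$, then
Proposition \ref{trace} gives $s^2+2<|s|^{6/5}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)] Suppose $E\ne U$. If $\epsilon$ is not the fundamental unit of $k$, then $d_0<|s|$ by Lemma \ref{quad}.
If it is, then $d_0<|s|^{6/5}$ by Proposition \ref{trace}. Either way, the square $y^2=d/d_0$ is larger than $|s|^{4/5}$.
\end{proof}

\section{The exponents}

We next bound the exponents of Section \ref{secpowers} independently of $s$. We use the following special case of a theorem of Matveev \cite[Corollary 2.3]{Mat},
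in which $h$ denotes the absolute logarithmic height. Let $\alpha_1,\alpha_2,\alpha_3$ be positive elements of a real number field of degree at most 8, and let
$A_j\ge\max(8h(\alpha_j),|\log\alpha_j|,1)$. Let $b_1,b_2,b_3$ be integers with $b_3\ne0$, and suppose that $\Lambda=\sum b_j\log\alpha_j\ne0$. Then
\begin{equation}\label{matveev}
-\log|\Lambda|\le c_0A_1A_2A_3(1+\log H),\qquad H=\max_j\,|b_j|A_j/A_3,
\end{equation}
where $c_0$ is an effectively computable absolute constant.

\begin{proposition}\label{exponent} There is an effectively computable absolute constant $c_1$ with the following properties.
If $p$ is prime and $\epsilon$ is a $p$th power in $k$, then $p\le c_1$. In the situation of Lemma \ref{rel}, $N\le c_1$.
\end{proposition}
\begin{proof} In the first case we may assume that $p$ is odd, and we put
$$
P=p,\qquad\theta=\epsilon^{1/p}\in k,\qquad \alpha_1=4/9.
$$
In the second case we put
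$$
P=N,\qquad \theta=\psi^2,\qquad \alpha_1=32/81.
$$
In both cases $\theta$ is a totally positive unit of $K$, and $\theta\ne1$. (If $\psi=\pm1$, then $\phi=\pm1$, whereas $|\phi|=\rho^{\pm1}\rho'^{\,\pm1}\ne1$.)
By Lemma \ref{size} and (\ref{logpsi}), the conjugates $\theta^*$ of $\theta$ satisfy
\begin{equation}\label{conj}
|\log\theta^*|\ll\frac{\log|s|}{\sqrt P}.
\end{equation}
The norm of $\theta-1$ is a nonzero integer, so some $\theta^*$ is at least 2. Therefore
\begin{equation}\label{trivial}
\sqrt P\ll\log|s|.
\end{equation}

Lemma \ref{size} and (\ref{logpsi}) also show that
$$
\Lambda=b_1\log\alpha_1+b_2\log\alpha-P\log\theta=O\bigl(\sqrt P/|s|\bigr),
$$
where $(b_1,b_2)=(1,\,2n+1)$ in the first case and $(b_1,b_2)=(m,\,(4n+2)m+m')$ in the second. In both cases
$$
0<|b_1|\ll\sqrt P,\qquad |b_2|\ll\sqrt P\log|s|.
$$
Since $\alpha$ and $\theta$ are units and $\alpha_1^{b_1}$ is not, $\Lambda\ne0$.

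Apply (\ref{matveev}) in $K(\sqrt3)$ with $\alpha_2=\alpha$ and $\alpha_3=\theta$. We can take $A_1$ and $A_2$ to be absolute constants. By (\ref{conj}) and (\ref{trivial}),
we can take $A_3$ to be an absolute constant times $(\log|s|)/\sqrt P$. Then $H\ll P$, and so
$$
-\log|\Lambda|\le c_2\,\frac{\log P}{\sqrt P}\,\log|s|
$$
with $c_2$ absolute and effective. On the other hand, (\ref{trivial}) gives $|\Lambda|\ll(\log|s|)/|s|$. So $-\log|\Lambda|\ge\frac12\log|s|$ once $|s|$ exceeds an effective bound.
For such $s$ we get $\sqrt P\le2c_2\log P$, which bounds $P$. For the remaining $s$, (\ref{trivial}) bounds $P$.
\end{proof}

\section{The curves}

It remains to deal with one exponent at a time. For $\epsilon$ the curves that arise are hyperelliptic. Baker \cite{Baker} proved that if $f\in\mathbb Z[X]$
has at least three simple zeros, then the integer solutions of $Y^2=f(X)$ are bounded effectively in terms of $f$.

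\begin{proposition}\label{epsfund} If $|s|$ exceeds an effectively computable bound, then $\epsilon$ is the fundamental unit of $k$.
\end{proposition}
\begin{proof} If $\epsilon$ is not fundamental, it is a $p$th power for some prime $p\le c_1$. If $p=2$, then $s^2+2=2y^2$ by Lemma \ref{quad}, so
$$
(2yv)^2=2(s^2+2)(3s^2-4s+4).
$$
The polynomial on the right has four simple zeros, so Baker's theorem bounds $s$. If $p$ is odd, then $s=Q_p(t)$ and
\begin{equation}\label{hyper}
v^2=3Q_p(t)^2-4Q_p(t)+4.
\end{equation}
Differentiating (\ref{cheb}) and squaring yields the identity $(t^2+2)Q_p'(t)^2=p^2(Q_p(t)^2+2)$. So the critical values of $Q_p$ lie in $\{\pm\sqrt{-2}\}$.
The zeros $(2\pm2\sqrt{-2})/3$ of $3X^2-4X+4$ are simple and are not among these values. Hence the right side of (\ref{hyper}) has $2p$ simple zeros,
and Baker's theorem bounds $t$, and therefore $s$.
\end{proof}

For $\phi$ we use Siegel's theorem \cite{Siegel} in the following form. Let $g$ be a nonconstant rational function on a smooth, projective, geometrically irreducible
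curve over a number field. If $g$ takes algebraic integer values at infinitely many points rational over that field, then the curve has genus 0 and $g$ has at most two distinct poles.

Let $W$ be an indeterminate, and put
$$
\mathcal A=\overline{\mathbb Q}[W,1/W],\qquad \mathcal F=\overline{\mathbb Q}(W),\qquad \mathcal F_\infty=\bigcup_{j\ge1}\overline{\mathbb Q}(W^{1/j}).
$$
The next lemma is a known type of consequence of Siegel's theorem (see D\`ebes \cite{Debes}). We give a proof of the version that we need.

\begin{lemma}\label{hilbert} Let $\Phi(W,X)\in\mathcal A[X]$ be monic in $X$ and irreducible over $\mathcal F_\infty$. Then there are only finitely many $s$ for which
$\Phi(w,X)$ is a reducible element of $\mathbb Z[X]$.
\end{lemma}
\begin{proof} Let $X_1,\dots,X_q$ be the roots of $\Phi$ in an algebraic closure of $\mathcal F_\infty$. They are integral over $\mathcal A$.
For each nonempty proper subset $I$ of $\{1,\dots,q\}$, choose a coefficient $Y_I$ of $\prod_{j\in I}(X-X_j)$ that is not in $\mathcal F_\infty$.
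Its minimal polynomial $G_I(W,Y)$ over $\mathcal F$ lies in $\mathcal A[Y]$.

The substitution $W\mapsto w$ extends to a homomorphism $\mathcal A[X_1,\dots,X_q]\to\overline{\mathbb Q}$. A monic proper factor of $\Phi(w,X)$ in $\mathbb Z[X]$
is the image of one of the above products, and then $G_I(w,Y)$ has a root in $\mathbb Z$.

Suppose this happens for infinitely many $s$. Then, for some $I$, the smooth projective curve with function field $\mathcal F(Y_I)$ has infinitely many points
over a fixed number field at which $W-2/W$ takes an integer value, namely $3s-2$. The poles of $W-2/W$ are the zeros and poles of $W$.
By Siegel's theorem, the curve has genus 0 and $W$ has just one zero and one pole on it. So $\mathcal F(Y_I)=\overline{\mathbb Q}(T)$ with $W=T^j$ for some $j\ge1$.
This contradicts $Y_I\notin\mathcal F_\infty$.
\end{proof}

\begin{proposition}\label{finite} Fix an odd prime $p$ and integers $a,b$ with $p\nmid a+b$. Then $\phi^{a-b\sigma}$ is a $p$th power in $K_s$ for only finitely many $s$.
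\end{proposition}
\begin{proof} We first repeat the construction of Section \ref{secorder} over $\mathcal F$. Define $s,v\in\mathcal A$ by (\ref{param}), with $W$ in place of $w$.
Then $v^2=3s^2-4s+4$, and we define $B,C,d,\delta,\omega,\omega',\epsilon,r_j$ by the same formulas as before.

The derivative of $s$ with respect to $W$ is $v/(\sqrt3\,W)$, and $v$ does not vanish at the zeros of $d$. So these zeros are simple. They are different from $0$ and $\infty$,
so $d$ is not a square in $\mathcal F_\infty$. As in Section \ref{secorder}, it follows that $\mathcal K=\mathcal F(\delta,\omega)$ and $\mathcal K_\infty=\mathcal F_\infty(\delta,\omega)$
are cyclic quartic over $\mathcal F$ and $\mathcal F_\infty$ respectively, with group generated by $\sigma$. Equations (\ref{table}) and (\ref{sumprod}) still hold. Let
$$
\Theta=r_1^a\,r_2^{a-b}\,r_3^{-b}\in\mathcal K,\qquad\text{so that}\qquad\Theta^{1+\sigma^2}=1.
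$$

Extend the order of vanishing at $W=\infty$ to a valuation $\ord:\mathcal K^\times\to\frac14\mathbb Z$. Then $\ord s=\ord\delta=-1$. After composing with $\sigma$ if necessary,
we may assume that $\ord(s+\delta)=-1$, so $\ord\epsilon=-2$. From (\ref{sumprod}) we read off
$$
\{\ord r_1,\ord r_3\}=\{-3,1\},\qquad \ord r_2=\ord r_4=1.
$$
Hence $\ord\Theta=\pm2(a+b)$. Since $p$ is odd and $p\nmid a+b$, neither $\Theta$ nor $W$ is a $p$th power in $\mathcal K$. Also $\sigma^2\Theta=\Theta^{-1}\ne\Theta$,
so $\mathcal K_\infty=\mathcal F_\infty(\Theta)$.

Suppose that $\Theta$ is a $p$th power in $\mathcal K(W^{1/j})$, where we may assume $p\mid j$. This field is cyclic over $\mathcal K$, and its unique subextension
of degree $p$ is $\mathcal K(W^{1/p})$. By Kummer theory, $\Theta$ is a power of $W$ times a $p$th power in $\mathcal K$. Then $\Theta^2=\Theta^{1-\sigma^2}$ is a $p$th power in $\mathcal K$,
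and so is $\Theta$, a contradiction. Therefore $\Theta$ is not a $p$th power in $\mathcal K_\infty$, and $\Theta^{1/p}$ has degree $4p$ over $\mathcal F_\infty$. In other words,
$$
\Phi(W,X)=\prod_{j=0}^3\left(X^p-\sigma^j\Theta\right)
$$
is irreducible over $\mathcal F_\infty$.

Since $r_1r_2r_3r_4=1$, we can write $\Theta$ as a product of nonnegative powers of the $r_j$. Expanding with (\ref{table}) then expresses the coefficients of $\Phi$
as elements of $\mathbb Z[B,C]\subset\mathcal A$. The same computation is valid for integer values of $s$. For these, it shows that $\Phi(w,X)\in\mathbb Z[X]$ and that
the $p$th roots of $\phi^{a-b\sigma}$ are roots of $\Phi(w,X)$. If one of them lies in $K_s$, it has degree at most $4<4p$, so $\Phi(w,X)$ is reducible.
Now apply Lemma \ref{hilbert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)] By Proposition \ref{epsfund}, we may assume that $\epsilon$ is the fundamental unit of $k$.
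If $E\ne U$, then Lemma \ref{rel} applies to $\mathcal O_K$. By Proposition \ref{exponent}, the Gaussian prime $a+bi$ belongs to a finite set that does not depend on $s$.
Let $p$ be the odd rational prime below it.

If $N=p$, then $\phi^{a-b\sigma}=\psi^p$. Here $p\nmid a+b$, because $a+b$ is odd and $|a+b|\le\sqrt{2p}<p$.
If $N=p^2$, then $p$ divides $a$ and $b$, so $\phi=\psi^{a+b\sigma}$ is itself a $p$th power. Proposition \ref{finite}, applied to the pair $(a,b)$ in the first case
and to $(1,0)$ in the second, leaves only finitely many $s$.
\end{proof}

\noindent
{\bf Remark.} When $\epsilon$ is the fundamental unit of $k$, the field $K_s$ determines $\epsilon+\epsilon^{-1}=2s^2+2$.
So Theorem \ref{main}(a) and Proposition \ref{epsfund} give infinitely many distinct fields with $U_s=E_s$.

\section{The exceptions}

We now sharpen the congruence of Proposition \ref{trace}, to show that a large exception needs a large fourth power in $s^2+2$.

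\begin{proof}[Proof of Theorem \ref{main}(c)] Suppose $E\ne U$. We must find a fourth power larger than $c|s|^{4/5}$ that divides $d$.
If $\epsilon$ is not the fundamental unit of $k$, then $|s|$ is effectively bounded by Proposition \ref{epsfund}, and the fourth power 1 will do once $c$ is small enough.
Otherwise, let $\psi$, $N$, $\tau$ be given by Lemma \ref{rel} and Proposition \ref{trace} for $\mathcal O=\mathcal O_K$.

By (\ref{table}),
$$
J=\mathbb Zd+\mathbb Z\delta+\mathbb Z\omega+\mathbb Z\omega'
$$
is a $\sigma$-stable ideal of $\mathcal O_s$. Lemma \ref{roots} gives $r_j\equiv-1\pmod J$ for all $j$. Hence $\psi^N=\phi^{a-b\sigma}$ and all of its powers lie in $1+J$,
and their traces are congruent to 4 modulo $d$.

Let $\ell\nmid6N$ be a prime, let $\ell^e$ be the exact power of $\ell$ dividing $d$, and suppose that $4\nmid e$. We claim that $\ell^e\mid\tau-1$.
Since $d=(2B-2)^2+2\equiv6\pmod B$, we have $\ell\nmid B$, and therefore $\ell\nmid C$. Let $\mathfrak l$ be any prime of $K$ above $\ell$. The equation
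$\omega^4=d(\delta+C)^2$ shows that 4 divides $e$ times the ramification index of $\mathfrak l$. So $\mathfrak l$ is ramified, and its inertia group contains $\sigma^2$.
Therefore $\psi\equiv\sigma^2\psi=\psi^{-1}$, that is, $\psi\equiv\pm1\pmod{\mathfrak l}$. Since $J\subset\mathfrak l$ and $N$ is odd, the sign is $+$.

As this holds for every $\mathfrak l$ above $\ell$, the order of $\psi$ in $(\mathcal O_K/\ell^e\mathcal O_K)^\times$ is a power of $\ell$, and so is prime to $N$.
Hence $\psi$ is congruent modulo $\ell^e$ to a power of $\psi^N$. Taking traces gives $4\tau\equiv4\pmod{\ell^e}$, which proves the claim.

Let $u^4$ be the largest fourth power dividing $d$. By the claim, $d/u^4$ divides $(6N)^3(\tau-1)$. Propositions \ref{trace} and \ref{exponent} now give
$d/u^4<(6c_1)^3|s|^{6/5}$, so $u^4>(6c_1)^{-3}|s|^{4/5}$.
\end{proof}

Theorem \ref{order} accounts for the size of the known exception. For $s=4$ we have $B=C=3$ and $\omega=3\sqrt{2+\sqrt2}$, so $K$ is the real subfield of the
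16th cyclotomic field and $\mathcal O_4=\mathbb Z+3\mathcal O_K$. The prime 3 is inert in $K$, so $E/U=E/\mathcal O_4^\times$ embeds in $\mathbb F_{81}^\times/\mathbb F_3^\times$.
This group has order 40, which is the index computed in \cite{BW}.

Balady and Washington report that $s^2+2$ or $(s^2+2)/9$ is squarefree for each $n$ with $1\le n\le100$. We have $9<|s|^{4/5}$ for $|s|\ge16$, and the only admissible values with
$|s|<16$ are $s=4$ and $s=-12$. For the latter, $s^2+2=146$ is squarefree. Their computation and Theorem \ref{main}(b) therefore show that any exception other than $s=4$ has $n>100$, and hence $|s|>10^{57}$.
Whether there is such an exception remains open.

\end{document}
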